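\documentclass{amsart}
\usepackage{amsmath,amssymb,combelow,enumitem}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{claim}[subsection]{Claim}

\def\fg{{\mathfrak{g}}}
\def\fsl{{\mathfrak{sl}}}
\def\BC{{\mathbb{C}}}
\def\BN{{\mathbb{N}}}
\def\BQ{{\mathbb{Q}}}
\def\BZ{{\mathbb{Z}}}
\def\CF{{\mathcal{F}}}
\def\CO{{\mathcal{O}}}
\def\CS{{\mathcal{S}}}
\def\CV{{\mathcal{V}}}
\def\nn{{\mathbb{N}^I}}
\def\zz{{\mathbb{Z}^I}}
\def\br{{\mathbf{r}}}
\def\bs{{\boldsymbol{\varsigma}}}
\def\bm{{\boldsymbol{m}}}
\def\bn{{\boldsymbol{n}}}
\def\bzero{{\boldsymbol{0}}}
\def\balpha{{\boldsymbol{\alpha}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The character formula for quantum loop algebras]{An elementary proof of the character formula for quantum loop algebras}
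\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $q$-character of a simple module in the Borel category $\CO$ has an ordinary character as a factor. Negu\cb t established a product formula for this factor, which had been predicted by Mukhin-Young and Wang. We give a short proof of his formula, in its graded form, directly from the definition of the shuffle algebra. The argument also yields an unconditional formula in every symmetrizable Kac-Moody type.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{$q$-characters}

Throughout, $q \in \BC^*$ is not a root of unity and $\BN = \{0,1,2,\dots\}$. Let $\fg$ be a complex semisimple Lie algebra, with simple roots $\{\bs^i\}_{i \in I}$ and positive roots $\Delta^+ \subset \nn$. To every $I$-tuple of rational functions which are regular and non-zero at $\infty$, Hernandez and Jimbo (\cite{HJ}) attached a simple module over the Borel subalgebra of $U_q(L\fg)$. Its $q$-character is a product of two factors (\cite{NCat, NChar}). One of them is the $q$-character of a module over a shifted quantum loop algebra (\cite{HN}). The other is an ordinary character $\chi^\br$, which depends only on the vector $\br \in \zz$ of pole orders of the given functions at $0$.

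\subsection{Characters}

The factor $\chi^\br$ is the character of the vector space
\begin{equation}
\label{eqn:L}
L^\br = \CS^-_{<\bzero} \Big/ \Big\{ F \ \Big| \ \langle E, S(F) \rangle = 0 \text{ for all } E \in \CS^+_{\geq -\br} \Big\}
\end{equation}
whose ingredients are defined in Section \ref{sec:shuffle}. This space is graded by $(-\nn) \times \BN$, so $\chi^\br$ is the value at $v=1$ of the refined character
$$
\chi^\br_{\mathrm{ref}} = \sum_{\bn \in \nn} \sum_{d \in \BN} \dim \left( L^\br_{-\bn,d} \right) q^{-\bn} v^d
$$
Here the $q^{\bn}$ are formal symbols with $q^\bm q^\bn = q^{\bm+\bn}$. Write $\br \cdot \bn = \sum_i r_in_i$. Our purpose is to give a simple proof of the main theorem of \cite{NChar}.

\begin{theorem}[Negu\cb t]
\label{thm:main}
If $\fg$ is semisimple and $\br \in \zz$ is arbitrary, then
$$
\chi^\br_{\mathrm{ref}} = \prod_{\balpha \in \Delta^+} \prod_{d=1}^{\max(0,\br \cdot \balpha)} \frac 1{1-q^{-\balpha}v^d}
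$$
\end{theorem}

\noindent At $v=1$, the formula was conjectured in \cite{MY} for $\br \in \nn$ and in \cite{W} in general. Earlier results include \cite{Lee, JKP} on prefundamental modules, and \cite{NCat} for $\br \in \BZ_{>0}^I$.

\subsection{Kac-Moody Lie algebras}

The space \eqref{eqn:L} makes sense for any symmetrizable Kac-Moody Lie algebra $\fg$. Let the integers $a_{\bn,d}$ be determined by
\begin{equation}
\label{eqn:exponents}
\sum_{\bn \in \nn} \sum_{d \in \BN} \dim \left( \CS^+_{\geq \bzero} \right)_{\bn,d} q^\bn v^d = \prod_{\bn \in \nn \backslash \bzero} \prod_{d \in \BN} \left( \frac 1{1-q^\bn v^d} \right)^{a_{\bn,d}}
\end{equation}

\begin{theorem}
\label{thm:km}
For every symmetrizable Kac-Moody Lie algebra and every $\br \in \zz$,
$$
\chi^\br_{\mathrm{ref}} = \prod_{\bn \in \nn \backslash \bzero} \prod_{d=1}^{\max(0,\br \cdot \bn)} \left( \frac 1{1-q^{-\bn}v^d} \right)^{a_{\bn,\br \cdot \bn - d}}
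$$
\end{theorem}

\noindent In \cite{NChar} this is obtained under the conjecture that $a_{\bn,d}$ does not depend on $d$. We do not need that conjecture for Theorem \ref{thm:km}, and we prove it only in finite type.

\subsection{The method}

The proof in \cite{NChar} factors the shuffle algebra into infinitely many slope subalgebras along curves in $\mathbb{R}^I$. It computes the dimensions of all these subalgebras, and then bounds the jump in the rank of the pairing at each wall met by a generic curve. It also takes from \cite{NCat} a PBW-type formula for the series \eqref{eqn:exponents}.

We cut the shuffle algebra only once, at $\br$. A leading term argument writes \eqref{eqn:exponents} as a product of two series, whose non-constant terms lie in the half-spaces $d \geq \br \cdot \bn$ and $d < \br \cdot \bn$. The second series is $\chi^\br_{\mathrm{ref}}$ up to a change of variables, so Theorem \ref{thm:km} follows by taking logarithms. This is the content of Propositions \ref{prop:leading} and \ref{prop:key}, which replace all the steps of \cite{NChar} listed above.

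The PBW-type formula then becomes a consequence instead of an input. When $r_i = 0$, the dual of $L^\br$ is an integrable $U_q(\fsl_2)$-module, and the resulting symmetry determines \eqref{eqn:exponents} in finite type. Apart from the definitions, among which we count formula \eqref{eqn:pairing} for the pairing, we quote only two textbook facts: the weight symmetry of integrable $U_q(\fsl_2)$-modules and the triangularity of Hall-Littlewood polynomials.

\subsection{Acknowledgement of sources}

The material of Section \ref{sec:shuffle} is known, and proofs are included for completeness. The shuffle algebra is due to \cite{FO, E}; for its pairing and expansion in words see \cite{NT, NArb}, and for the symmetry computation see also \cite[Proposition 2.8]{Nqt}. Proposition \ref{prop:leading} is a two-step version of the Harder-Narasimhan type argument behind the slope factorizations of \cite{NR, NChar}. Skew derivations, and the use of Serre relations to get integrability, are classical (\cite{Lu}). Computing graded dimensions by reflections is familiar from Nichols algebras and their coideal subalgebras (\cite{H, HS}). To our knowledge, the new points are Proposition \ref{prop:key} and its use in deriving both the character formula and the PBW-type formula.

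\section{Shuffle algebras}
\label{sec:shuffle}

\subsection{Basic definitions}

Let $I$ be a finite set and $(d_{ij})_{i,j \in I}$ a symmetrized Cartan matrix. Thus $d_{ii} \in 2\BZ_{>0}$, $d_{ij} = d_{ji}$, and $-2d_{ij}/d_{ii} \in \BN$ for $i \neq j$. We regard $\{\bs^i\}$ as the standard basis of $\zz$, and put
$$
(\bs^i,\bs^j) = d_{ij}, \qquad s_i(\bn) = \bn - \frac {2(\bs^i,\bn)}{d_{ii}} \bs^i, \qquad \zeta_{ij}(x) = \frac {x-q^{-d_{ij}}}{x-1}
$$
Note that $\zeta_{ij} = \zeta_{ji}$, $\zeta_{ij}(\infty) = 1$ and $\zeta_{ij}(0) = q^{-d_{ij}}$.

Every variable below has a color in $I$. For a finite set $X$ of variables, $|X| \in \nn$ counts its elements of each color. We write $\zeta(x/y)$ for $\zeta_{ij}(x/y)$ if $x,y$ have colors $i,j$, and we let $\zeta(X/Y) = \prod_{x \in X, y \in Y} \zeta(x/y)$.

\subsection{The shuffle algebra}

Let $Z$ be a set of variables with $|Z| = \bn$, and let $D$ be the product of $z-z'$ over all unordered pairs of variables of distinct colors. Let $\CV_\bn$ consist of the fractions with denominator $D$ whose numerator is a Laurent polynomial, symmetric in the variables of each color. Then $\CV = \bigoplus_{\bn} \CV_\bn$ is an associative algebra under
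\begin{equation}
\label{eqn:product}
(G*H)(Z) = \sum_{Z = U \sqcup V, \ |U| = \bm} G(U)H(V)\zeta(U/V), \qquad G \in \CV_\bm, \ H \in \CV_{\bn-\bm}
\end{equation}
The \textbf{shuffle algebra} $\CS^+$ is the subalgebra generated by the elements $e_{i,d} = z^d \in \CV_{\bs^i}$, for $i \in I$ and $d \in \BZ$. We abbreviate it as $\CS$. It is graded by the spaces $\CS_{\bn,d}$ of functions in $\CS \cap \CV_\bn$ of homogeneous degree $d$. The algebra $\CS^-$ is the same vector space with the opposite product, in which $\CS_{\bn,d}$ is given degree $(-\bn,d)$.

A \textbf{word} is a sequence $u = (i_1,d_1) \dots (i_n,d_n)$ of elements of $I \times \BZ$, and its degree is $\sum_a (\bs^{i_a},d_a)$. The algebra $\CS$ is spanned by the elements
\begin{equation}
\label{eqn:word}
e_u = e_{i_1,d_1} * \dots * e_{i_n,d_n} = \Sym \left[ z_1^{d_1} \dots z_n^{d_n} \prod_{a<b} \zeta(z_a/z_b) \right]
\end{equation}
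where $\Sym$ sums over all enumerations $z_1,\dots,z_n$ of $Z$ in which $z_a$ has color $i_a$.

Inverting all the variables gives an anti-automorphism $G \mapsto \overline{G}$ of $\CS$, which sends $e_{i,d}$ to $e_{i,-d}$. For $\br \in \zz$, multiplying by $z^{r_i}$ for every variable $z$ of every color $i$ gives an automorphism $\sigma_\br$ of $\CS$, which sends $e_{i,d}$ to $e_{i,d+r_i}$.

\subsection{The pairing}

The pairing in \eqref{eqn:L} is the Hopf pairing twisted by the antipode $S$. It is given by the following formula (\cite[Lemma 3.10]{NCat}, normalized as in \cite{NChar}), which the reader may take as its definition:
\begin{equation}
\label{eqn:pairing}
\langle e_u, S(F) \rangle = (-1)^n \cdot \left( \text{constant term of } \frac {z_1^{d_1} \dots z_n^{d_n} F(z_1,\dots,z_n)}{\prod_{a<b} \zeta(z_b/z_a)} \right)
\end{equation}
Here $z_a$ has color $i_a$, and we expand in the region $|z_1| \ll \dots \ll |z_n|$. The value is $0$ if the colors of $u$ do not match those of $F$. We prefer to invert the variables. For $G \in \CS$, with the same convention on colors, let
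\begin{equation}
\label{eqn:form}
(e_u|G) = \text{coefficient of } z_1^{d_1} \dots z_n^{d_n} \text{ in } \frac {G(z_1,\dots,z_n)}{\prod_{a<b} \zeta(z_a/z_b)}
\end{equation}
where we now expand in the region $|z_1| \gg \dots \gg |z_n|$.

\begin{proposition}
\label{prop:form}
Formula \eqref{eqn:form} defines a non-degenerate symmetric bilinear form on $\CS$, for which distinct graded pieces are orthogonal.
\end{proposition}

\begin{proof}
Regard $g_{ij}(x) = \zeta_{ij}(x)/\zeta_{ij}(x^{-1})$ as a power series in $x$, and consider a second word $w = (j_1,k_1) \dots (j_n,k_n)$. By \eqref{eqn:word}, $(e_u|e_w)$ is the constant term of
$$
\sum_{\tau} \ \prod_{a} z_a^{k_{\tau(a)}-d_a} \prod_{a<b, \ \tau(a) > \tau(b)} g_{i_ai_b}(z_b/z_a)
$$
where $\tau$ runs over the permutations with $j_{\tau(a)} = i_a$ for all $a$. The substitution $z_a \mapsto z_{\tau(a)}^{-1}$ turns the summand indexed by $\tau$ into the summand indexed by $\tau^{-1}$ in the expression for $(e_w|e_u)$. Hence $(e_u|e_w) = (e_w|e_u)$. Since \eqref{eqn:form} is linear in $G$, this also shows that the form respects all linear relations among the $e_u$. A non-zero rational function has a non-zero expansion, so the form is non-degenerate. Orthogonality follows from homogeneity.
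\end{proof}

Let $G \in \CS_\nu$ with $\nu = (\bn,d)$, and split its variables as $X \sqcup Y$ with $|X| = \bm$. Define $\Delta_{\bm,k}(G)$ by the Laurent expansion at $\xi = \infty$
\begin{equation}
\label{eqn:delta}
\frac {G(\xi X, Y)}{\zeta(\xi X/Y)} = \sum_{k \in \BZ} \xi^k \Delta_{\bm,k}(G)
\end{equation}
We set $\Delta_{\bm,k}(G) = 0$ unless $\bzero \leq \bm \leq \bn$ coordinatewise, and we identify a tensor $H \otimes H'$ with the function $H(X)H'(Y)$.

\begin{proposition}
\label{prop:delta}
For any $\gamma = (\bm,k)$, we have $\Delta_\gamma(G) \in \CS_\gamma \otimes \CS_{\nu-\gamma}$ and
\begin{equation}
\label{eqn:adjoint}
(H*H'|G) = (H \otimes H'|\Delta_\gamma(G)) \qquad \text{for all } H \in \CS_\gamma, \ H' \in \CS
\end{equation}
\end{proposition}

\begin{proof}
Take $G = e_u$, and group the summands of \eqref{eqn:word} according to the set $T = \{a \mid z_a \in X\}$. After division by $\zeta(X/Y)$, the factor attached to $x \in X$ and $y \in Y$ is $1$ if $x$ is enumerated before $y$, and is a series $g_{ij}(y/x)$ otherwise. So the coefficient of $\xi^k$ in a summand is a Laurent polynomial in $z_1,\dots,z_n$ depending only on $T$ and $k$, times the factors $\zeta(z_a/z_b)$ for which $a<b$ are both inside or both outside $T$. Summing over the enumerations with given $T$ symmetrizes in $X$ and $Y$ separately. This produces a linear combination of tensors $e_w \otimes e_{w'}$, whose degrees are as stated by homogeneity.

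To prove \eqref{eqn:adjoint}, take $H = e_w$ and $H' = e_{w'}$. The denominator in \eqref{eqn:form} for $ww'$ is $\zeta(X/Y)$ times the denominators for $w$ and $w'$. Therefore the two sides are the same coefficient of the same series.
\end{proof}

In particular, left and right multiplication by $e_u$ have adjoints $\lambda_u^*, \rho_u^* : \CS \to \CS$. One obtains $\lambda_u^*(G)$ by pairing $e_u$ with the first factor of $\Delta_{\deg u}(G)$, and $\rho_u^*(G)$ by pairing $e_u$ with the second factor of $\Delta_{\nu - \deg u}(G)$. If we define the \textbf{support} of $G$ as $\supp G = \{u \mid (e_u|G) \neq 0\}$, then
\begin{equation}
\label{eqn:supports}
\supp \lambda_u^*(G) = \{w \mid uw \in \supp G\}, \qquad \supp \rho_u^*(G) = \{w \mid wu \in \supp G\}
\end{equation}

\subsection{Slopes}

For a rational function $G(Z)$ and $X \subseteq Z$, consider $G(\xi X, Z \backslash X)$ as a function of $\xi$. Let $\deg_X G$ be its order of growth at $\infty$, and $\ord_X G$ its order of vanishing at $0$. The slope conditions of \cite{NChar} define the following graded subspaces, where $X$ runs over all non-empty sets of variables:
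\begin{align*}
\CS_{\geq \br} = \CS^+_{\geq \br} &= \{ G \in \CS \mid \ord_X G \geq \br \cdot |X| \} \\
\CS_{<\br} &= \{ G \in \CS \mid \deg_X G < \br \cdot |X| \} \\
\CS^-_{<\bzero} &= \{ F \in \CS^- \mid \ord_X F > 0 \}
\end{align*}
Each of them contains the unit. As $\zeta_{ij}$ is finite and non-zero at $0$ and $\infty$, we have
\begin{equation}
\label{eqn:summand}
\deg_X \Big( G(U)H(V)\zeta(U/V) \Big) = \deg_{X \cap U} G + \deg_{X \cap V} H
\end{equation}
and likewise for $\ord_X$. In particular, $\CS_{\geq \br}$ is a subalgebra.

\begin{proposition}
\label{prop:slopes}
Let $G \in \CS$ be homogeneous.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item $G \in \CS_{<\br}$ if and only if $k < \br \cdot \bm$ whenever a word in $\supp G$ has a non-empty prefix of degree $(\bm,k)$.
\item $G \in \CS_{\geq \br}$ if and only if $k \geq \br \cdot \bm$ whenever a word in $\supp G$ has a non-empty suffix of degree $(\bm,k)$.
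\item $\CS_{<\br}^\perp$ is a right ideal of $\CS$, and $\CS_{\geq \br}^\perp$ is a left ideal of $\CS$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0 \neq G \in \CS_{\bn,d}$. By \eqref{eqn:delta}, $\deg_X G$ is the largest $k$ with $\Delta_{|X|,k}(G) \neq 0$. By \eqref{eqn:adjoint} and non-degeneracy, this is the largest $k$ such that some word in $\supp G$ has a prefix of degree $(|X|,k)$. This proves (a). It also proves (b), because $\ord_{Z \backslash X} G = d - \deg_X G$. Now \eqref{eqn:supports} shows that every $\rho_u^*$ preserves $\CS_{<\br}$ and every $\lambda_u^*$ preserves $\CS_{\geq \br}$, which gives (c).
\end{proof}

\section{Dimensions}
\label{sec:dimensions}

\subsection{A factorization}

For a graded vector space $W$, write $\ch W = \sum \dim(W_{\bn,d}) q^\bn v^d$. Fix $\br \in \zz$, and abbreviate
$$
A = \CS_{\geq \bzero}, \qquad P = \CS_{\geq \br}, \qquad N = \CS_{<\br}, \qquad M = \CS/A^\perp
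$$
An element of $A_{\bn,d}$ has non-negative order in each variable, so its numerator is a polynomial of degree $d + \deg D$. Thus $A_{\bn,d}$ is finite-dimensional. Taking $X=Z$ in the definition of $A$ shows that $A_{\bn,d} = 0$ for $d<0$. By Proposition \ref{prop:form}, $M$ is the graded dual of $A$. Let
$$
M_{\geq \br}, \ M_{<\br} \ \subseteq \ M
$$
be the images of $P$ and $N$. We will see in Section \ref{sec:characters} that $M_{<\br}$ is $L^\br$ up to regrading.

Identify $I$ with $\{1,\dots,\ell\}$, and order the elements $(\bm,k) \in \zz \times \BZ$ by comparing the vectors $(k - \br \cdot \bm, m_1,\dots,m_\ell)$ lexicographically. This total order $\prec$ is invariant under translation, and for $\bm \in \nn \backslash \bzero$ it satisfies
\begin{equation}
\label{eqn:order}
(\bm,k) \succ 0 \ \Leftrightarrow \ k \geq \br \cdot \bm, \qquad \qquad (\bm,k) \prec 0 \ \Leftrightarrow \ k < \br \cdot \bm
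\end{equation}
Fix $\nu = (\bn,d)$. The pairs $(\bm,k) \succeq 0$ with $\bzero \leq \bm \leq \bn$ form an increasing sequence $0 = \gamma_0 \prec \gamma_1 \prec \cdots$. For $\gamma$ in this sequence, let
$$
\CF_\gamma = \{ G \in \CS_\nu \mid \Delta_{\gamma'}(G) = 0 \text{ for all } \gamma' \succ \gamma \}
$$
These spaces form an increasing filtration with union $\CS_\nu$. The kernel of $\Delta_{\gamma_s}$ on $\CF_{\gamma_s}$ is $\CF_{\gamma_{s-1}}$ if $s>0$. It is zero if $s=0$, because $\Delta_0(G) = 1 \otimes G$. The next result therefore identifies the successive quotients with the spaces $P_\gamma \otimes N_{\nu-\gamma}$.

\begin{proposition}
\label{prop:leading}
Let $\gamma = (\bm,k)$ belong to the sequence above.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item $\Delta_\gamma(\CF_\gamma) \subseteq P_\gamma \otimes N_{\nu-\gamma}$.
\item If $G \in P_\gamma$ and $H \in N_{\nu-\gamma}$, then both $G*H$ and $H*G$ lie in $\CF_\gamma$, and
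$$
\Delta_\gamma(G*H) = G \otimes H, \qquad \Delta_\gamma(H*G) = q^{-(\bm,\bn-\bm)} \, G \otimes H
$$
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $G \in \CF_\gamma$ and $uw \in \supp G$, with $\deg u = \gamma$. By \eqref{eqn:adjoint}, every prefix of $uw$ has degree $\preceq \gamma$. Hence non-empty suffixes of $u$ have degree $\succ 0$, and non-empty prefixes of $w$ have degree $\prec 0$. By \eqref{eqn:supports}, \eqref{eqn:order} and Proposition \ref{prop:slopes}, we get $\rho_w^*(G) \in P$ for all words $w$ of degree $\nu - \gamma$, and $\lambda_u^*(G) \in N$ for all words $u$ of degree $\gamma$. These elements are the contractions of $\Delta_\gamma(G)$ with $e_w$ and $e_u$, so the assertion follows from non-degeneracy.

(b) Assume $G,H \neq 0$. Consider a summand $R$ of either product, in which $G$ receives the variables $U$ and $H$ receives the variables $V$. By \eqref{eqn:summand} and the homogeneity of $G$, for any set $X$ of variables we have
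$$
\big( |X|, \deg_X R \big) = \gamma - \big( |U \backslash X|, \ord_{U \backslash X} G \big) + \big( |X \cap V|, \deg_{X \cap V} H \big)
$$
By \eqref{eqn:order}, the subtracted pair is $\succ 0$ unless $U \backslash X = \varnothing$, and the added pair is $\prec 0$ unless $X \cap V = \varnothing$. So the left-hand side is $\preceq \gamma$, with equality only for $U = X$. Thus both products lie in $\CF_\gamma$, and only the summand with $U = X$ contributes to $\Delta_\gamma$. After division by $\zeta(X/Y)$, this summand is
$$
G(X)H(Y) \qquad \text{or} \qquad G(X)H(Y) \frac {\zeta(Y/X)}{\zeta(X/Y)}
$$
respectively. The last fraction tends to $q^{-(\bm,\bn-\bm)}$ as $X$ is scaled to infinity.
\end{proof}

The two products in part (b) have proportional leading terms. This makes the one-sided ideal $A^\perp$ behave like a two-sided one, which is the main point of the paper.

\begin{proposition}
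\label{prop:key}
We have $\ch A = \ch M_{\geq \br} \cdot \ch M_{<\br}$. Consequently, if we write $\log \ch A = \sum c_{\bn,d} \, q^\bn v^d$, then
\begin{equation}
\label{eqn:key}
\log \ch M_{<\br} = \sum_{d < \br \cdot \bn} c_{\bn,d} \, q^\bn v^d
\end{equation}
\end{proposition}

\begin{proof}
We claim that $\Delta_\gamma(\CF_\gamma \cap A^\perp)$ is the kernel of the natural map $P_\gamma \otimes N_{\nu-\gamma} \to M \otimes M$.

If $G \in \CF_\gamma \cap A^\perp$, then $\Delta_\gamma(G)$ is orthogonal to $A \otimes A$ by \eqref{eqn:adjoint}, since $A$ is a subalgebra. So $\Delta_\gamma(G)$ vanishes in $M \otimes M$.

Conversely, the kernel is spanned by tensors $G \otimes H \in P_\gamma \otimes N_{\nu-\gamma}$ with $G \in A^\perp$ or $H \in A^\perp$. Since $A^\perp$ is a left ideal, it contains $H*G$ in the first case and $G*H$ in the second. In either case, Proposition \ref{prop:leading}(b) gives $G \otimes H \in \Delta_\gamma(\CF_\gamma \cap A^\perp)$. This proves the claim.

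Hence the filtration induced on $M_\nu$ has successive quotients $(M_{\geq \br})_\gamma \otimes (M_{<\br})_{\nu-\gamma}$. This tensor product is zero for any $\gamma$ outside our sequence, so
$$
\ch A = \ch M = \ch M_{\geq \br} \cdot \ch M_{<\br}
$$
Both factors are power series in the $q^{\bs^i}$ and $v$, with constant term $1$. The other monomials $q^\bn v^d$ satisfy $d \geq \br \cdot \bn$ in the first factor, and $d < \br \cdot \bn$ in the second. Each inequality is preserved under multiplication of monomials, so it also holds in the logarithm of the corresponding factor. This proves \eqref{eqn:key}.
\end{proof}

A reader who grants formula \eqref{eqn:pbw} below, as \cite{NChar} does, may now go directly to Section \ref{sec:characters}. In the rest of this section we deduce that formula from Proposition \ref{prop:key}.

\subsection{Reflections}

Fix $i \in I$ and let $e = e_{i,0}$. Let $\lambda$ and $\rho$ be the commuting operators of left and right multiplication by $e$, and define
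$$
\ad = \lambda - q^{(\bs^i,\bn)} \rho \qquad \text{on } \CS_{\bn,d}
$$

\begin{claim}
\label{claim:ad}
If $r_i = 0$, then $\ad$ preserves $\CS_{<\br}$.
\end{claim}

\begin{proof}
Let $G \in \CS_{<\br}$ have degree $(\bn,d)$. The terms of $\ad(G)$ in which $e$ receives a given variable $z$ add up to
$$
G(Y) \left( \zeta(z/Y) - q^{(\bs^i,\bn)} \zeta(Y/z) \right), \qquad Y = Z \backslash z
$$
If $X \neq \varnothing, \{z\}$, this expression has $\deg_X \leq \deg_{X \backslash z} G < \br \cdot |X \backslash z| = \br \cdot |X|$. If $X = \{z\}$, it has $\deg_X < 0 = r_i$, because the bracket vanishes at $z = \infty$.
\end{proof}

\begin{claim}
\label{claim:ore}
For any $G \in \CS$, we have $\rho^m(G) \in e * \CS$ for all large enough $m$.
\end{claim}

\begin{proof}
We first show that each generator $e_{j,d}$ is killed by a product of operators $\lambda - c\rho$ with $c \in \BC^*$. Suppose that $j \neq i$ or $d<0$, and let
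$$
G_k = \ad^k(e_{j,d}) = \prod_{s=0}^{k-1} \left( \lambda - q^{d_{ij}+sd_{ii}} \rho \right) e_{j,d}
$$
We may apply Claim \ref{claim:ad} to a vector $\br$ with $r_i = 0$ and $r_j > d$. It shows that $G_k$ has negative degree in each variable of color $i$.

\begin{itemize}[leftmargin=*]
\item Let $j = i$ and $d<0$. Then $G_k$ is a Laurent polynomial of degree $d$ in $k+1$ variables, all of whose exponents are negative. So $G_{-d} = 0$.

\item Let $j \neq i$. Call the variables $z_1,\dots,z_k$ (of color $i$) and $y$ (of color $j$). The Laurent polynomial $G_k \prod_a (y-z_a)$ has degree $\leq 0$ in each $z_a$, and it has order $\geq 0$ in each $z_a$ by \eqref{eqn:word}. It therefore equals $Cy^{d+k}$, where $C = \lim_{y \to \infty} y^{-d} G_k$. By \eqref{eqn:word}, the function $y^{-d} \lambda^s \rho^{k-s}(e_{j,d})$ tends to $q^{-sd_{ij}} e^{*k}$, so
$$
C = e^{*k} \prod_{s=0}^{k-1} \left( q^{-d_{ij}} - q^{d_{ij}+sd_{ii}} \right)
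$$
Thus $G_k = 0$ for $k = 1 - 2d_{ij}/d_{ii}$. (This is the Serre relation.)
\end{itemize}

\noindent The case of $e_{i,d}$ with $d>0$ follows from the first bullet by the anti-automorphism $G \mapsto \overline{G}$, which exchanges $\lambda$ and $\rho$. Finally, $e_{i,0}$ is killed by $\lambda - \rho$.

For each generator, we thus have $\rho^k(e_{j,d}) = \lambda f(\lambda,\rho) (e_{j,d})$ for some $k \geq 1$ and some polynomial $f$. Iterating this gives $e_{j,d} * e^{*km} \in e^{*m} * \CS$ for all $m$. Therefore
$$
e_u * e^{*m} \in e * \CS \quad \Rightarrow \quad e_u * e_{j,d} * e^{*km} \in e * \CS
$$
and the Claim follows for all $e_u$ by induction on the length of $u$.
\end{proof}

We will use the following standard fact. Let $t \in \BC^*$ not be a root of unity, and let $W = \bigoplus_{h \in \BZ} W_h$ have finite-dimensional pieces. Suppose that $\mathsf{E}, \mathsf{F}$ are locally nilpotent operators of degrees $2, -2$, with $[\mathsf{E},\mathsf{F}] = t^h - t^{-h}$ on $W_h$. Then $W$ is a sum of finite-dimensional $U_t(\fsl_2)$-modules, so $\dim W_h = \dim W_{-h}$ (\cite[Chapter 2]{J}).

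\begin{proposition}
\label{prop:reflection}
If $r_i = 0$, then $\ch M_{<\br}$ is invariant under $q^\bn \mapsto q^{s_i(\bn)}$.
\end{proposition}

\begin{proof}
The graded dual of $M_{<\br} = N/(N \cap A^\perp)$ is $Q = A/(A \cap N^\perp)$. We will show that $\rho$ and $\ad^*$ act on $Q$ as $\mathsf{E}$ and $\mathsf{F}$, where
$$
\ad^* = \lambda^* - q^{(\bs^i,\bn)-d_{ii}} \rho^* \qquad \text{on } \CS_{\bn,d}
$$
is the adjoint of $\ad$. The operator $\rho$ preserves the subalgebra $A \ni e$ and the right ideal $N^\perp$. Since $e$ has degree $(\bs^i,0)$, both $\lambda^*$ and $\rho^*$ preserve $A$, by \eqref{eqn:supports} and Proposition \ref{prop:slopes}(b). By Claim \ref{claim:ad}, $\ad^*$ preserves $N^\perp$. So $\rho$ and $\ad^*$ act on $Q$.

The operator $\ad^*$ is locally nilpotent because it lowers the number of variables. Proposition \ref{prop:slopes}(a) gives $e * \CS \subseteq N^\perp$, so $\rho$ is locally nilpotent on $Q$ by Claim \ref{claim:ore}.

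It remains to compute the commutator. Let $z$ be a variable of color $i$. By \eqref{eqn:delta}, $\lambda^*(G)$ is the constant term of $G(z,Y)/\zeta(z/Y)$ at $z = \infty$. Likewise $\rho^*(G)$ is the constant term of $G(Y,z)/\zeta(Y/z)$ at $z=0$, which is just $G(Y,0)$ if $G \in A$. For $G \in A_{\bn,d}$, apply these two rules to
$$
\rho(G)(z,Y) = G(Y) \zeta(Y/z) + \sum_{y \in Y \text{ of color } i} G(z, Y \backslash y) \, \zeta(z/y) \, \zeta \big( (Y \backslash y)/y \big)
$$
We obtain the following identities on $A_{\bn,d}$:
$$
\lambda^* \rho = q^{-(\bs^i,\bn)} + \rho \lambda^*, \qquad \qquad \rho^* \rho = 1 + q^{-d_{ii}} \rho \rho^*
$$
Hence $[\rho, \ad^*] = q^{(\bs^i,\bn)} - q^{-(\bs^i,\bn)}$ on $A_{\bn,d}$. Now apply the fact quoted above to $W = \bigoplus_{k \in \BZ} Q_{\bn+k\bs^i,d}$, with $t = q^{d_{ii}/2}$ and $h = 2(\bs^i,\bn)/d_{ii} + 2k$. It yields $\dim Q_{\bn,d} = \dim Q_{s_i(\bn),d}$.
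\end{proof}

\subsection{Finite type}

So far $\fg$ has been arbitrary. Positive-definiteness enters only in the following result, which recovers \cite[formula (5.43)]{NCat}.

\begin{proposition}
\label{prop:pbw}
If $\fg$ is semisimple, then
\begin{equation}
\label{eqn:pbw}
\ch A = \prod_{\balpha \in \Delta^+} \prod_{d \in \BN} \frac 1{1-q^\balpha v^d}
\end{equation}
\end{proposition}

\begin{proof}
Set $c_{\bn,d} = 0$ for $\bn \notin \nn$. We first show that
\begin{equation}
\label{eqn:weyl}
c_{\bn,d} = c_{s_i(\bn),d} \qquad \text{for all } \bn \in \nn \backslash \BN \bs^i, \ d \in \BN
\end{equation}
Take $r_i = 0$ and $r_j = d+1$ for $j \neq i$. The series $\ch M_{<\br}$ is $s_i$-invariant and has non-negative exponents, so the exponent of $q^{\bs^i}$ in any monomial is bounded in terms of the other exponents. The series therefore lies in the ring
$$
\BQ \big[ q^{\pm \bs^i} \big] \big[ \big[ v, q^{\bs^j} \big] \big]_{j \neq i}
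$$
on which $s_i$ acts by a continuous automorphism. Since $r_i = 0$, it is congruent to $1$ modulo the $q^{\bs^j}$ with $j \neq i$. Thus its logarithm lies in the same ring and is $s_i$-invariant. As $d < \br \cdot \bn = \br \cdot s_i(\bn)$, formula \eqref{eqn:key} gives \eqref{eqn:weyl}.

Next, consider the degrees $\bn = n\bs^i$. For $d_1 \geq \dots \geq d_n \geq 0$, formula \eqref{eqn:word} identifies $e_{i,d_1} * \dots * e_{i,d_n}$ with the unnormalized Hall-Littlewood polynomial of parameter $t = q^{-d_{ii}}$. By \cite[III.1-III.2]{M}, these polynomials are triangular with respect to the monomial symmetric polynomials, and the diagonal entries are products of the non-zero numbers $1+t+\dots+t^s$. So $\bigoplus_d A_{n\bs^i,d}$ is the space of all symmetric polynomials in $n$ variables. Hence the two sides of \eqref{eqn:pbw} agree after setting $q^{\bs^j} = 0$ for all $j \neq i$.

Let $c'_{\bn,d}$ be the coefficients of the logarithm of the right-hand side of \eqref{eqn:pbw}. They satisfy \eqref{eqn:weyl}, because $s_i$ permutes $\Delta^+ \backslash \{\bs^i\}$. We have just seen that $c_{\bn,d} = c'_{\bn,d}$ if $\bn$ is a multiple of a simple root. For any other $\bn \in \nn$, the inequality $(\bn,\bn)>0$ provides an $i$ with $(\bs^i,\bn) > 0$. Then $s_i(\bn)$ either lies outside $\nn$, where both coefficients vanish, or lies in $\nn$ and has smaller height than $\bn$. By induction on height, $c_{\bn,d} = c'_{\bn,d}$ for all $\bn$ and $d$.
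\end{proof}

\section{Characters}
\label{sec:characters}

\subsection{The space $L^\br$}

All that is left is a change of variables. Substituting $z_a \mapsto z_a^{-1}$ in \eqref{eqn:pairing} and comparing with \eqref{eqn:form}, we find
$$
\langle \sigma_{-\br}(E), S(F) \rangle = (-1)^n \left( E \, \big| \, \sigma_\br(\overline{F}) \right)
$$
for all $E \in \CS^+$ and $F \in \CS^-$ in $n$ variables. The definitions also give
$$
\sigma_{-\br}(A) = \CS^+_{\geq -\br} \qquad \text{and} \qquad \deg_X \sigma_\br(\overline{F}) = \br \cdot |X| - \ord_X F
$$
Thus $F \mapsto \sigma_\br(\overline{F})$ maps $\CS^-_{<\bzero}$ bijectively onto $N$, and it maps the subspace by which we divide in \eqref{eqn:L} onto $N \cap A^\perp$. It induces isomorphisms
\begin{equation}
\label{eqn:dictionary}
L^\br_{-\bn,d} \cong (M_{<\br})_{\bn, \br \cdot \bn - d}
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:km}]
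The inequality $d < \br \cdot \bn$ is unchanged when $(\bn,d)$ is replaced by a positive multiple. So the truncation in \eqref{eqn:key} keeps or discards the logarithm of each factor of \eqref{eqn:exponents} as a whole, and
$$
\ch M_{<\br} = \prod_{\bn \in \nn \backslash \bzero} \ \prod_{0 \leq d < \br \cdot \bn} \left( \frac 1{1-q^\bn v^d} \right)^{a_{\bn,d}}
$$
By \eqref{eqn:dictionary}, the substitution $q^\bn v^d \mapsto q^{-\bn} v^{\br \cdot \bn - d}$ turns the left-hand side into $\chi^\br_{\mathrm{ref}}$. This proves Theorem \ref{thm:km}. If $\fg$ is semisimple, Proposition \ref{prop:pbw} says that $a_{\bn,d}$ is $1$ for $\bn \in \Delta^+$ and $0$ otherwise, and Theorem \ref{thm:main} follows.
\end{proof}

\end{document}
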